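\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\dif{{\mathord{{\rm d}}}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\mB{{\mathbb B}}
\def\mE{{\mathbb E}}
\def\mR{{\mathbb R}}
\def\mS{{\mathbb S}}
\def\sF{{\mathscr F}}
\def\sS{{\mathscr S}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\nO}[1]{\big\|#1\big\|_{\Omega}}

\begin{document}

\title[Stable SDEs with Sobolev drifts]{A Short Proof of Strong Well-Posedness
for Stable SDEs with Sobolev Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

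\begin{abstract}
We give an elementary proof of X. Zhang's theorem on strong existence and pathwise
uniqueness for stochastic differential equations in $\mR^d$ with a locally bounded
fractional Sobolev drift and a non-degenerate symmetric $\alpha$-stable noise,
$\alpha\in(1,2)$. Both assertions follow from one linear stability estimate, which we
derive from Duhamel's formula and two geometric series. The proof solves no partial
integro-differential equation, and uses neither stochastic calculus nor weak solutions.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This note concerns the equation
\begin{align}
\dif X_t=b_t(X_t)\dif t+\dif L_t,\quad X_0=x\in\mR^d,\label{SDE}
\end{align}
in which $b:\mR_+\times\mR^d\to\mR^d$ is a Borel function, possibly discontinuous, and $L$
is a symmetric $\alpha$-stable process. We work on a space $(\Omega,\sF,P;(\sF_t)_{t\geq0})$
satisfying the usual conditions. The process $L$ is adapted, and $L_t-L_s$ is independent
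of $\sF_s$ for $s<t$.

We begin with some history. For Brownian noise, the strong solvability of (\ref{SDE}) with
irregular $b$ goes back to Zvonkin \cite{Zv}, Veretennikov \cite{Ve}, and Krylov and
R\"ockner \cite{Kr-Ro}. For stable noise with $\alpha\geq1$, Tanaka, Tsuchiya and Watanabe
\cite{Ta-Ts-Wa} treated the case $d=1$, and Priola \cite{Pr} treated bounded drifts in any
dimension that are H\"older continuous of order $\beta>1-\frac\alpha2$. For $\alpha>1$,
Zhang \cite{Zh} replaced H\"older continuity by fractional Sobolev regularity. His proof
solves two integro-differential equations in Bessel potential spaces, one for Krylov's
estimate and one for Zvonkin's transformation. It then applies It\^o's formula, maximal
functions and a stochastic Gronwall lemma between the large jumps of $L$. Existence is
obtained from weak compactness and the Yamada--Watanabe principle. The later works of Xie and
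Zhang \cite{Xi-Zh} and of Chen, Zhang and Zhao \cite{Ch-Zh-Zh}, which allow multiplicative
noise, also rest on Zvonkin's transformation. Butkovsky, Dareiotis and Gerencs\'er
\cite{Bu-Da-Ge} avoid it by means of a shifted stochastic sewing lemma (see also \cite{Bu}),
but their well-posedness theorem assumes that $b$ is H\"older continuous. Our purpose is to
prove Zhang's theorem from first principles.

The law of $L$ is determined by $\mE e^{iy\cdot L_t}=e^{-t\psi(y)}$, with
$$
\psi(y)=\int_{\mR^d}(1-\cos(y\cdot z))\,\nu(\dif z),\qquad
\nu(U)=\int_{\mS^{d-1}}\!\int_0^\infty\frac{1_U(r\theta)}{r^{1+\alpha}}\,\dif r\,\mu(\dif\theta),
$$
for a finite symmetric measure $\mu$ on the unit sphere. Non-degeneracy means the following.

\smallskip
{\bf (H$^\alpha$)}: There is $c>0$ such that $\psi(y)\geq c|y|^\alpha$ for all $y\in\mR^d$.
\smallskip

Given a stopping time $\tau$, we write $\sS^\tau_b(x)$ for the set of local solutions on
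$[0,\tau)$. These are the adapted c\`adl\`ag processes on $[0,\tau)$ such that, almost surely,
$$
X_t=x+\int_0^tb_s(X_s)\dif s+L_t\quad\text{for all }t<\tau,
$$
with an absolutely convergent integral. Let $B_R:=\{x\in\mR^d:|x|\leq R\}$.

\begin{theorem}[Zhang {\cite[Theorem 1.1]{Zh}}]\label{Main}
Let {\bf (H$^\alpha$)} hold with $\alpha\in(1,2)$, and let $\beta\in(1-\frac\alpha2,1)$ and
$p>\frac{2d}\alpha$. Suppose that for every $R>0$,
\begin{align}
\sup_{t\leq R}\,\sup_{x\in B_R}|b_t(x)|<\infty,\qquad
\sup_{t\leq R}\int_{B_R}\!\int_{B_R}\frac{|b_t(x)-b_t(y)|^p}{|x-y|^{d+\beta p}}\dif x\dif y<\infty.
\label{Hb}
\end{align}
Then for every $x\in\mR^d$ there are a stopping time $\zeta$ and a solution
$X\in\sS^\zeta_b(x)$, both relative to the augmented filtration of $L$, such that:
\begin{enumerate}[(i)]
\item if $\tau$ is an $(\sF_t)$-stopping time and $\hat X\in\sS_b^\tau(x)$, then almost surely
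$\tau\leq\zeta$ and $\hat X=X$ on $[0,\tau)$;
\item $\lim_{t\uparrow\zeta}|X_t|=\infty$ almost surely on $\{\zeta<\infty\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The restriction to $\{\zeta<\infty\}$ in (ii) is left implicit in \cite{Zh}. It is necessary,
since for $d=1$ and $b=0$ the solution is recurrent.
\end{remark}

Here is the idea. The two conditions $\beta>1-\frac\alpha2$ and $p>\frac{2d}\alpha$ say
precisely that
\begin{align}
\gamma:=\max\Big\{\frac{1-\beta}{\alpha},\frac{d}{\alpha p}\Big\}<\frac12.\label{gamma}
\end{align}
We compare two solutions $X,Y$ through the best constant $D$ in
$$
\big\|\mE[f(X_t)-f(Y_t)\,|\,\sF_s]\big\|_{L^2(\Omega)}\leq D(t-s)^{-\gamma},
$$
where $f$ ranges over the unit ball of a function algebra containing the drift. The choice
$f=b_t$ shows that $D$ controls the increments of $X-Y$. Duhamel's formula shows that these
increments control $D$ in turn, with a small factor if time is short. Hence $D=0$ and $X=Y$.
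The same computation shows that the solutions with mollified drifts form a Cauchy sequence.

Several ingredients are borrowed. Closest in spirit are the sewing proofs
\cite{Le,Bu-Da-Ge}, which also close a linear estimate for moments of increments of $X-Y$.
Lemma \ref{Dyadic} is a simple $L^2$ relative of L\^e's stochastic sewing lemma \cite{Le},
and we prove it by the doubling argument of Peligrad and Utev \cite{Pe-Ut}. Duhamel's formula
is the standard tool for gradient perturbations of stable semigroups (cf.\ \cite{Bo-Ja}).
Test functions from the same space as the drift are used for weak errors by Jourdain and
Menozzi \cite{Jo-Me}. Applying Krylov's estimate to convex combinations of two solutions is
familiar in the Brownian case (cf.\ \cite{Gy-Ma}). The use of $X\vee Y$ for $d=1$ comes from
\cite{Ta-Ts-Wa}, and the passage to the limit and the localization in Section 5 follow
\cite{Kr,Zh}. Our contribution is the closed inequality for $D$ in Section 4, and in particular
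the weighted estimate (\ref{Weight}), which takes the place of the maximal function and the
stochastic Gronwall lemma.

Section 2 contains three elementary lemmas. Section 3 proves Duhamel's formula and a Krylov
estimate at fixed times. The stability estimate is proved in Section 4, and Theorem \ref{Main}
in Section 5. The letter $C$ stands for a constant that may vary from line to line.

\section{Preliminaries}

Fix $\alpha,\beta,p$ as in Theorem \ref{Main} and $\gamma$ as in (\ref{gamma}), and put
$q:=p\vee2$. Note that $p>1$, and that $q=p$ when $d\geq2$. We write $\|\cdot\|_r$ for the norm
of $L^r(\mR^d)$, $\|f\|_\infty:=\sup_x|f(x)|$, $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$,
and $\mE_s:=\mE[\,\cdot\,|\sF_s]$.

Let $\mB$ be the space of scalar or vector valued Borel functions on $\mR^d$ for which
$$
\|f\|_\mB:=\|f\|_\infty+\sup_{z\neq0}|z|^{-\beta}\|f(\cdot+z)-f\|_p<\infty.
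$$
It contains the constants, and the product rule for differences gives
\begin{align}
\|f\cdot g\|_\mB\leq\|f\|_\mB\|g\|_\mB.\label{Alg}
\end{align}

\begin{lemma}\label{Cut}
If $b$ satisfies (\ref{Hb}) and $\chi:\mR^d\to[0,1]$ is smooth with support in $B_R$, then
$\sup_{t\leq R}\|\chi b_t\|_\mB<\infty$.
\end{lemma}
\begin{proof}
Put $f=\chi b_t$ and $m(y)=\|f(\cdot+y)-f\|_p$. All bounds below are uniform in $t\leq R$.
Both $f$ and $m$ are bounded, so we only need $m(z)\leq C|z|^\beta$ for $0<|z|\leq1$.
For $|y|\leq1$, the difference $|f(x+y)-f(x)|$ vanishes unless $x,x+y\in B_{R+1}$, and is then
at most $|b_t(x+y)-b_t(x)|+C|y|$. Hence $\int_{B_1}m(y)^p|y|^{-d-\beta p}\dif y\leq C$.
Average the inequality $m(z)\leq m(y)+m(z-y)$ over $y$ in the ball with diameter $[0,z]$, which
is invariant under $y\mapsto z-y$. By Jensen's inequality,
\[
m(z)^p\leq C|z|^{-d}\int_{|y|\leq|z|}m(y)^p\dif y\leq C|z|^{\beta p}.\qedhere
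\]
\end{proof}

Next we collect the bounds that we need for the semigroup $\cT_tf(x):=\mE f(x+L_t)$.

\begin{lemma}\label{Semi}
For bounded Borel $f$ and $t\in(0,1]$, we have $\cT_tf\in C^1_b$ and
\begin{gather}
\|\nabla\cT_tf\|_*\leq Ct^{-1/\alpha}\|f\|_*\quad\text{for }*\in\{q/2,\infty,\mB\},\label{S1}\\
\|\cT_tf\|_\infty\leq C_0t^{-2\gamma}\|f\|_{q/2},\label{S2}\\
\|\nabla\cT_tf\|_p\leq Ct^{-\gamma}\|f\|_\mB,\qquad
\|\cT_tf-f\|_p\leq Ct^{\beta/\alpha}\|f\|_\mB.\label{S3}
\end{gather}
\end{lemma}
\begin{proof}
We separate small and large jumps (cf.\ \cite{Pr}): $L_1=S+J$, where $S$ has exponent
$\psi_0(y)=\int_{B_1}(1-\cos(y\cdot z))\nu(\dif z)$ and $J$ is an independent compound Poisson
variable. Since $\alpha>1$, we have $\mE|J|<\infty$. The function $\psi_0$ is smooth with
polynomially bounded derivatives, and $\psi_0(y)\geq c|y|^\alpha-2\nu(B_1^c)$. So $e^{-\psi_0}$
is a Schwartz function, and $S$ has a Schwartz density. Therefore $L_1$ has a bounded smooth
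even density $\rho_1$ with $\int(1+|z|)(\rho_1+|\nabla\rho_1|)\dif z<\infty$. The density of
$L_t$ is $\rho_t(z)=t^{-d/\alpha}\rho_1(t^{-1/\alpha}z)$, whence
\begin{align}
\rho_t\leq Ct^{-d/\alpha},\qquad\int|z|^\theta|\nabla^k\rho_t(z)|\dif z\leq Ct^{(\theta-k)/\alpha}
\quad(k=0,1,\ 0\leq\theta\leq1).\label{Ker}
\end{align}
Now (\ref{S1}) follows from $\nabla\cT_tf=(\nabla\rho_t)*f$, and (\ref{S2}) from
$|\cT_tf|^{q/2}\leq\rho_t*|f|^{q/2}$. For (\ref{S3}), apply Minkowski's inequality and
(\ref{Ker}) with $\theta=\beta$ to
$$
\nabla\cT_tf=\int\nabla\rho_t(z)\,[f(\cdot-z)-f]\,\dif z,\qquad
\cT_tf-f=\int\rho_t(z)\,[f(\cdot-z)-f]\,\dif z.
$$
The first identity holds because $\int\nabla\rho_t=0$.
\end{proof}

The last lemma removes a conditional expectation from a bound on increments.

\begin{lemma}\label{Dyadic}
Let $(Z_t)_{t\leq T}$ be an adapted $\mR^d$-valued process. Suppose that for some constants
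$K,A$ and all $0\leq s<t\leq T$,
$$
|Z_t-Z_s|\leq K(t-s),\qquad\nO{\mE_s(Z_t-Z_s)}\leq A(t-s)^{1-\gamma}.
$$
Then $\|Z_t-Z_s\|_\Omega\leq C_\gamma A(t-s)^{1-\gamma}$, where $C_\gamma$ depends only on $\gamma$.
\end{lemma}
\begin{proof}
Let $w(h):=h^{-1/2}\sup_{s\leq T-h}\|Z_{s+h}-Z_s\|_\Omega$. Two consecutive increments
$\Delta=Z_{s+h}-Z_s$ and $\Delta'=Z_{s+2h}-Z_{s+h}$ satisfy
$$
\mE|\Delta+\Delta'|^2=\mE|\Delta|^2+\mE|\Delta'|^2+2\mE[\Delta\cdot\mE_{s+h}\Delta']
\leq2h\big(w(h)^2+Ah^{\frac12-\gamma}w(h)\big).
$$
Thus $w(2h)\leq w(h)+Ah^{\frac12-\gamma}$. Since $w(h)\leq K\sqrt h\to0$ as $h\to0$, iteration
gives $w(h)\leq A\sum_{k\geq1}(2^{-k}h)^{\frac12-\gamma}=C_\gamma Ah^{\frac12-\gamma}$.
\end{proof}

\section{Duhamel's formula and Krylov's estimate at fixed times}

Fix $\kappa>0$ and $T\in(0,1]$. In this section and the next, constants depend only on
$\kappa,\beta,p$ and the law of $L$. In particular, they do not depend on $T$. By scaling,
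for $\theta\in\{0,\gamma,2\gamma\}$ and $0\leq s<t\leq T$,
\begin{align}
\int_s^t(t-r)^{-1/\alpha}(r-s)^{-\theta}\dif r\leq CT^{1-1/\alpha}(t-s)^{-\theta}.\label{Beta}
\end{align}

We call a process $(X_t)_{t\leq T}$ {\it admissible} if it is adapted and $X-L$ has
$\kappa$-Lipschitz paths. Equivalently,
$$
X_t=X_0+\int_0^t\xi_r\dif r+L_t,
$$
where $X_0$ is $\sF_0$-measurable and the {\it drift} $\xi$ is progressively measurable with
$|\xi|\leq\kappa$. Convex combinations and pathwise limits of admissible processes are admissible.

\begin{lemma}
If $X$ is admissible with drift $\xi$, then for bounded Borel $f$ and $0\leq s<t\leq T$,
\begin{align}
\mE_sf(X_t)=\cT_{t-s}f(X_s)+\int_s^t\mE_s\big[\xi_r\cdot\nabla\cT_{t-r}f(X_r)\big]\dif r.\label{Duh}
\end{align}
\end{lemma}
\begin{proof}
The path $r\mapsto X_r+L_t-L_r$ is Lipschitz with derivative $\xi_r$. For $f\in C^1_b$, the
ordinary chain rule gives
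$$
f(X_t)=f(X_s+L_t-L_s)+\int_s^t\xi_r\cdot\nabla f(X_r+L_t-L_r)\dif r.
$$
Since $L_t-L_r$ is independent of $\sF_r$, conditioning yields (\ref{Duh}). Both sides of
(\ref{Duh}) are continuous under bounded pointwise convergence of $f$, because
$\|\nabla\rho_{t-r}\|_1\leq C(t-r)^{-1/\alpha}$ is integrable in $r$. The monotone class theorem
finishes the proof.
\end{proof}

\begin{lemma}
There is $T_0\in(0,1]$ such that, if $T\leq T_0$ and $X$ is admissible, then for all bounded Borel
$g\in L^q(\mR^d)$ and $0\leq s<t\leq T$,
\begin{align}
\mE_s|g(X_t)|^2\leq C(t-s)^{-2\gamma}\|g\|_q^2.\label{Kry}
\end{align}
\end{lemma}
\begin{proof}
Call a pair of nonnegative numbers $(a,a')$ good if
$$
\mE_sf(X_t)\leq a(t-s)^{-2\gamma}\|f\|_{q/2}+a'\|f\|_\infty
$$
for all $0\leq s<t\leq T$ and all bounded Borel $f\geq0$ in $L^{q/2}$. The pair $(0,1)$ is good.
If $(a,a')$ is good, we use it at time $r$ for the function $|\nabla\cT_{t-r}f|$ in (\ref{Duh}).
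By (\ref{S1}), (\ref{S2}) and (\ref{Beta}), the pair
$(C_0+CT^{1-1/\alpha}a,\,CT^{1-1/\alpha}a')$ is then good. Choose $T_0$ with
$CT_0^{1-1/\alpha}\leq\frac12$. By induction, $(2C_0,2^{-n})$ is good for every $n$. Take
$f=|g|^2$ and let $n\to\infty$.
\end{proof}

\section{Stability of approximate solutions}

In this section we assume that
\begin{align}
\|b_t\|_\mB\leq\kappa\quad\text{for all }t\geq0.\label{Glob}
\end{align}

\begin{definition}
Let $\eps\geq0$. An admissible process $X$ with drift $\xi$ is an {\it $\eps$-solution} if
$\|\xi_t-b_t(X_t)\|_\Omega\leq\eps t^{-\gamma}$ for all $t\in(0,T]$.
\end{definition}

\begin{theorem}\label{Stab}
There are $T\in(0,T_0]$ and $C>0$, depending only on $\kappa,\beta,p$ and the law of $L$, such that
any two $\eps$-solutions $X,Y$ with $X_0=Y_0$ satisfy
$$
\mE|X_t-Y_t|\leq C\eps,\quad t\in[0,T].
$$
\end{theorem}

\begin{proof}
Let $T\leq T_0$, let $\xi,\eta$ be the drifts of $X,Y$, and put $Z=X-Y$. Assume first that
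$p\geq2$, so that $q=p$. Define
$$
D:=\sup\Big\{(t-s)^\gamma\nO{\mE_s[f(X_t)-f(Y_t)]}:\ 0\leq s<t\leq T,\ \|f\|_\mB\leq1\Big\},
$$
where $f$ is scalar, and put $A:=\kappa D+2\eps$. Note that $D\leq2$. For every vector field
$F\in\mB$ and $0\leq s<r\leq T$,
\begin{align}
\nO{\mE_s[\xi_r\cdot F(X_r)-\eta_r\cdot F(Y_r)]}\leq A(r-s)^{-\gamma}\|F\|_\mB.\label{Key}
\end{align}
Indeed, replacing $\xi_r,\eta_r$ by $b_r(X_r),b_r(Y_r)$ costs at most
$2\eps r^{-\gamma}\|F\|_\infty$. What remains is $\mE_s[f(X_r)-f(Y_r)]$ with $f=b_r\cdot F$, and
$\|f\|_\mB\leq\kappa\|F\|_\mB$ by (\ref{Alg}).

\smallskip
{\bf (Claim 1:)} For $0\leq s<t\leq T$,
\begin{align}
\|Z_t-Z_s\|_\Omega\leq CA(t-s)^{1-\gamma}.\label{Inc}
\end{align}
Take for $F$ in (\ref{Key}) the constant coordinate vectors, and integrate over $r\in(s,t)$. This
gives $\|\mE_s(Z_t-Z_s)\|_\Omega\leq CA(t-s)^{1-\gamma}$. Since $Z$ is $2\kappa$-Lipschitz,
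Lemma \ref{Dyadic} applies.

\smallskip
{\bf (Claim 2:)} For admissible $U$, bounded Borel $g\in L^p(\mR^d)$ and $s\in[0,T]$,
\begin{align}
\nO{|Z_s|\,|g(U_s)|}\leq CAT^{1-2\gamma}\|g\|_p.\label{Weight}
\end{align}
As $Z_0=0$, we may assume $s>0$. Put $h_k=2^{-k}s$ and write
$$
Z_s=\sum_{k\geq1}\Delta_k,\qquad\Delta_k:=Z_{s-h_k}-Z_{s-2h_k}.
$$
The increment $\Delta_k$ is $\sF_{s-h_k}$-measurable. Hence, by (\ref{Kry}) and (\ref{Inc}),
$$
\nO{|\Delta_k|\,|g(U_s)|}=\Big(\mE\big[|\Delta_k|^2\,\mE_{s-h_k}|g(U_s)|^2\big]\Big)^{1/2}
\leq CAh_k^{1-\gamma}\,h_k^{-\gamma}\|g\|_p.
$$
Since $2\gamma<1$, summing over $k$ gives (\ref{Weight}).

\smallskip
{\bf (Claim 3:)} We have
\begin{align}
D\leq C\big(T^{1-2\gamma}+T^{1-1/\alpha}\big)A.\label{Close}
\end{align}
Let $\|f\|_\mB\leq1$. Subtracting the formulas (\ref{Duh}) for $X$ and $Y$, we get
\begin{align}
\begin{split}
\mE_s[f(X_t)-f(Y_t)]&=\int_0^1Z_s\cdot\nabla\cT_{t-s}f(Y_s+\lambda Z_s)\,\dif\lambda\\
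&\quad+\int_s^t\mE_s\big[\xi_r\cdot\nabla\cT_{t-r}f(X_r)-\eta_r\cdot\nabla\cT_{t-r}f(Y_r)\big]\dif r.
\end{split}\label{Diff}
\end{align}
The process $Y+\lambda Z$ is admissible. So by (\ref{Weight}) and (\ref{S3}), the first integral
has $L^2(\Omega)$-norm at most $CAT^{1-2\gamma}(t-s)^{-\gamma}$. By (\ref{Key}) with
$F=\nabla\cT_{t-r}f$, (\ref{S1}) and (\ref{Beta}), the second has norm at most
$$
CA\int_s^t(t-r)^{-1/\alpha}(r-s)^{-\gamma}\dif r\leq CAT^{1-1/\alpha}(t-s)^{-\gamma}.
$$
This proves (\ref{Close}).

\smallskip
Now fix $T$ so small that (\ref{Close}) implies $D\leq\frac12(D+\eps)$. Then $D\leq\eps$, so
$A\leq C\eps$, and (\ref{Inc}) with $s=0$ gives the result.

\smallskip
It remains to treat $p<2$, which can only happen when $d=1$. The processes $X\vee Y=Y+Z^+$ and
$X\wedge Y=X-Z^+$ have drifts $\xi1_{Z>0}+\eta1_{Z\leq0}$ and $\eta1_{Z>0}+\xi1_{Z\leq0}$. They are
therefore $2\eps$-solutions, and their difference is $|Z|$. So we may assume that $Z\geq0$.
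This time let
$$
D:=\sup\big\{t^\gamma|\mE[f(X_t)-f(Y_t)]|:\ 0<t\leq T,\ \|f\|_\infty\leq1\big\}\leq2,
\qquad A:=\kappa D+2\eps.
$$
The argument for (\ref{Key}) gives, for bounded Borel $F$,
\begin{align}
\big|\mE[\xi_rF(X_r)-\eta_rF(Y_r)]\big|\leq Ar^{-\gamma}\|F\|_\infty.\label{Key1}
\end{align}
Identity (\ref{Diff}) holds for every bounded Borel $f$, and its first integral vanishes when
$s=0$. Taking expectations and using (\ref{Key1}), (\ref{S1}) and (\ref{Beta}), we find
$D\leq CT^{1-1/\alpha}A$. For small $T$ we again have $A\leq C\eps$. Finally, (\ref{Key1}) with
$F=1$ yields $\mE|Z_t|=\int_0^t\mE[\xi_r-\eta_r]\dif r\leq C\eps$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

We first solve the equation under the global assumption of the previous section.

\begin{proposition}\label{Global}
Under (\ref{Glob}), for every $x\in\mR^d$ there is $X\in\sS_b^\infty(x)$ adapted to the augmented
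filtration of $L$. For every stopping time $\tau$, each $\hat X\in\sS_b^\tau(x)$ agrees with $X$ on
$[0,\tau)$ almost surely.
\end{proposition}
\begin{proof}
Let $T$ be as in Theorem \ref{Stab}. It suffices to argue on $[0,T]$, with an arbitrary
$\sF_0$-measurable initial value $X_0$ and a solution adapted to $(X_0,L)$. We can then restart at
the times $kT$, with initial value $X_{kT}$, filtration $(\sF_{kT+t})_{t\geq0}$, noise
$L_{kT+t}-L_{kT}$ and stopping time $(\tau-kT)^+$. At each restart $\hat X_{kT}=X_{kT}$ on
$\{\tau>kT\}$, because $\hat X-X$ is continuous.

Put $b_t^n:=\cT_{2^{-n}}b_t$. This function is bounded by $\kappa$ and is Lipschitz in space, with a
constant $C_n$ independent of $t$. By (\ref{S3}),
$$
\|b_t^n-b_t\|_q\leq(2\kappa)^{1-p/q}\|b_t^n-b_t\|_p^{p/q}\leq C2^{-\delta n},\qquad
\delta:=\tfrac{\beta p}{\alpha q}.
$$
So by (\ref{Kry}), every admissible process $U$ satisfies
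\begin{align}
\|(b_t^n-b_t)(U_t)\|_\Omega\leq\eps_nt^{-\gamma},\qquad\eps_n:=C2^{-\delta n}.\label{App}
\end{align}

{\it Existence.} Picard iteration, applied path by path, solves
$$
X_t^n=X_0+\int_0^tb_r^n(X_r^n)\dif r+L_t,
$$
and $X^n$ is adapted to $(X_0,L)$. By (\ref{App}) it is an $\eps_n$-solution, so Theorem \ref{Stab}
gives $\mE|X_t^{n+1}-X_t^n|\leq C\eps_n$. Hence, almost surely, $X_t^n$ converges for all rational
$t$. The paths of $X^n-L$ are $\kappa$-Lipschitz, so the convergence is uniform on $[0,T]$ and the
limit $X$ is admissible. Using (\ref{App}) three times, we obtain
$$
\mE|b_t^n(X_t^n)-b_t(X_t)|\leq(\eps_n+2\eps_m)t^{-\gamma}+C_m\mE|X_t^n-X_t|.
$$
Integrate over $t\in(0,T)$, and let $n\to\infty$ and then $m\to\infty$. This shows that $X$ solves
the equation with drift $b$.

{\it Uniqueness.} Given a local solution $\hat X$ on $[0,\tau)$ starting from $X_0$, solve in the
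same way
$$
Y_t^n=X_0+\int_0^t\big[1_{r<\tau}\,b_r(\hat X_r)+1_{r\geq\tau}\,b_r^n(Y_r^n)\big]\dif r+L_t.
$$
Then $Y^n$ is admissible and equals $\hat X$ on $[0,\tau)$. By (\ref{App}) it is an
$\eps_n$-solution, and so is $X$. Theorem \ref{Stab} gives, for $t\leq T$,
$$
\mE\big[1_{t<\tau}|\hat X_t-X_t|\big]\leq\mE|Y_t^n-X_t|\leq C\eps_n\to0.
$$
Right continuity completes the proof.
\end{proof}

Only the localization is left.

\begin{proof}[Proof of Theorem \ref{Main}]
Choose smooth $\chi_n:\mR^d\to[0,1]$ equal to $1$ on $B_n$ and supported in $B_{n+1}$. By Lemma
\ref{Cut}, the drift $b_t^{(n)}:=1_{t\leq n}\chi_nb_t$ satisfies (\ref{Glob}) for some
$\kappa=\kappa_n$. Let $X^{(n)}$ be the corresponding solution from Proposition \ref{Global}, and set
$$
\zeta_n:=n\wedge\inf\{t\geq0:|X_t^{(n)}|>n\}.
$$
On $[0,\zeta_n)$, the process $X^{(n)}$ also solves the equations with drifts $b$ and $b^{(m)}$,
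$m\geq n$. By Proposition \ref{Global}, $X^{(m)}=X^{(n)}$ there, and so $\zeta_m\geq\zeta_n$. Setting
$\zeta:=\lim_n\zeta_n$ and $X:=X^{(n)}$ on $[0,\zeta_n)$ defines a strong solution
$X\in\sS_b^\zeta(x)$.

(i) Let $\tau_n:=n\wedge\tau\wedge\inf\{t<\tau:|\hat X_t|>n\}$. Then
$\hat X\in\sS^{\tau_n}_{b^{(n)}}(x)$, so $\hat X=X^{(n)}$ on $[0,\tau_n)$ and $\tau_n\leq\zeta_n$.
Since c\`adl\`ag paths are locally bounded, $\tau_n\uparrow\tau$, and (i) follows.

(ii) Fix a path with $\zeta<\infty$, and put $M:=\sup_{t\leq\zeta}|L_t|$ and $\varphi:=X-L$. For
$n>\zeta\vee|x|$ we have $\zeta_n>0$ and $|X^{(n)}_{\zeta_n}|\geq n$. As $X^{(n)}-L$ is continuous
and equals $\varphi$ on $[0,\zeta_n)$, we get $\sup_{t<\zeta}|\varphi_t|\geq n-M$. Thus
$\limsup_{t\uparrow\zeta}|\varphi_t|=\infty$. Given $R>0$, (\ref{Hb}) bounds the speed
$|b_t(\varphi_t+L_t)|$ of $\varphi$ by some $K>0$ whenever $|\varphi_t|\leq R+1$. If
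$|\varphi_t|\leq R$, then $\varphi$ must leave $B_{R+1}$ between $t$ and $\zeta$, and this takes time
at least $1/K$. Hence $|X_t|\geq|\varphi_t|-M>R-M$ whenever $\zeta-1/K<t<\zeta$. Since $R$ is
arbitrary, (ii) follows.
\end{proof}

\begin{remark}
The argument gives more than Theorem \ref{Main}. Let $b=b'1_\cO+b''1_{\cO^c}$, where $\cO$ is a
bounded Lipschitz domain and $b',b''$ are bounded and H\"older continuous of order
$\beta>1-\frac\alpha2$. In \cite[Remark 1.2]{Zh}, drifts of this form are treated for
$\alpha>\frac{2d}{d+1}$. In fact the conclusion of Proposition \ref{Global} holds for them for every
$\alpha\in(1,2)$.

To see this, we may assume $\beta\leq\frac12$. Put $\gamma=\frac{1-\beta}\alpha$, so that
$\frac1\alpha\leq2\gamma<1$, and
$$
N(f):=\sup_{0<t\leq1}t^{2\gamma}\big\|\cT_t|f|\big\|_\infty\leq\|f\|_\infty.
$$
Replace $\|f\|_{q/2}$ by $N(f)$, and both $\|f\|_p$ and $\|f\|_q$ by $N(|f|^2)^{1/2}$, including in
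the definition of $\mB$. These seminorms are translation invariant and obey Minkowski's inequality,
and (\ref{S2}) now holds by definition. So the proofs from Lemma \ref{Semi} to Proposition
\ref{Global}, in the case $q=p$, are unchanged.

Clearly $b',b''\in\mB$, so by (\ref{Alg}) we only need $1_\cO\in\mB$. For small $z$, the function
$1_\cO(\cdot+z)-1_\cO$ vanishes outside a fixed number of slabs, each of the form
$\{|y_d-\phi(y_1,\dots,y_{d-1})|\leq C|z|\}$ in suitable orthonormal coordinates. Since
$\sup_{y_d}\rho_t\leq\int|\nabla\rho_t|\dif y_d$, the integral of $\rho_t$ over any translate of such
a slab is at most $C|z|t^{-1/\alpha}$. Therefore
$N(|1_\cO(\cdot+z)-1_\cO|^2)\leq C(|z|\wedge1)\leq C|z|^{2\beta}$, as required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo-Ja} Bogdan K. and Jakubowski T.: Estimates of heat kernel of fractional Laplacian
perturbed by gradient operators. Commun. Math. Phys., 271 (2007), 179--198.

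\bibitem{Bu} Butkovsky O.: Lectures on stochastic sewing with applications. arXiv:2510.12165.

\bibitem{Bu-Da-Ge} Butkovsky O., Dareiotis K. and Gerencs\'er M.: Strong rate of convergence of the
Euler scheme for SDEs with irregular drift driven by L\'evy noise. Ann. Inst. H. Poincar\'e Probab.
Statist., 61 (2025). arXiv:2204.12926.

\bibitem{Ch-Zh-Zh} Chen Z.-Q., Zhang X. and Zhao G.: Well-posedness of supercritical SDE driven by
L\'evy processes with irregular drifts. arXiv:1709.04632.

\bibitem{Gy-Ma} Gy\"ongy I. and Mart\'inez T.: On stochastic differential equations with locally
unbounded drift. Czechoslovak Math. J., 51 (2001), 763--783.

\bibitem{Jo-Me} Jourdain B. and Menozzi S.: Weak error for SDEs with additive stable noise and
singular drift: choose the test function in the same space as the drift! arXiv:2604.20323.

\bibitem{Kr} Krylov N.V.: Controlled diffusion processes. Springer-Verlag, New York--Berlin, 1980.

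\bibitem{Kr-Ro} Krylov N.V. and R\"ockner M.: Strong solutions of stochastic equations with singular
time dependent drift. Probab. Theory Relat. Fields, 131 (2005), 154--196.

\bibitem{Le} L\^e K.: A stochastic sewing lemma and applications. Electron. J. Probab., 25 (2020),
1--55.

\bibitem{Pe-Ut} Peligrad M. and Utev S.: A new maximal inequality and invariance principle for
stationary sequences. Ann. Probab., 33 (2005), 798--815.

\bibitem{Pr} Priola E.: Pathwise uniqueness for singular SDEs driven by stable processes. Osaka J.
Math., 49 (2012), 421--447.

\bibitem{Ta-Ts-Wa} Tanaka H., Tsuchiya M. and Watanabe S.: Perturbation of drift-type for L\'evy
processes. J. Math. Kyoto Univ., 14 (1974), 73--92.

\bibitem{Ve} Veretennikov A.Yu.: On the strong solutions of stochastic differential equations. Theory
Probab. Appl., 24 (1979), 354--366.

\bibitem{Xi-Zh} Xie L. and Zhang X.: Ergodicity of stochastic differential equations with jumps and
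singular coefficients. arXiv:1705.07402.

\bibitem{Zh} Zhang X.: Discontinuous stochastic differential equations driven by L\'evy processes.
arXiv:1011.5600. Published as: Stochastic differential equations with Sobolev drifts and driven by
$\alpha$-stable processes. Ann. Inst. H. Poincar\'e Probab. Statist., 49 (2013), 1057--1079.
Numbering refers to the preprint.

\bibitem{Zv} Zvonkin A.K.: A transformation of the phase space of a diffusion process that removes
the drift. Mat. Sbornik, 93(135) (1974), 129--149.

\end{thebibliography}
\end{document}
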